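\documentclass[12pt, leqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{coro}{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ord}{{\rm ord}}
\newcommand{\He}{{\rm He}}

\begin{document}
\title[Laguerre polynomials with unbounded parameter]{Irreducibility of Laguerre polynomials with unbounded integer parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that for each $n\ge 3$ the generalised Laguerre polynomial $L_n^{(\al)}(x)$ is irreducible for all integers $\al\ge 0$ with $O_\ep(n^{1+\ep})$ exceptions. The proof rests on a statement valid for every integer $\al\ge 0$: if $n\ge n_0(\ep)$, then $L_n^{(\al)}(x)$ has an irreducible factor of degree greater than $n-n^\ep$.
\end{abstract}
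\maketitle

\section{Introduction}

Let $n\ge 1$ and $\al\ge 0$ be integers. The generalised Laguerre polynomial of degree $n$ and parameter $\al$ is
\begin{align*}
L_n^{(\al)}(x)=\sum_{j=0}^n\binom{n+\al}{n-j}\frac{(-x)^j}{j!}.
\end{align*}
Schur showed that it is irreducible over $\Q$ when $\al=0,1$. The reducible cases were determined for $\al\le 10$ by Filaseta, Finch and Leidy \cite{ffl}, for $\al\le 50$ by Laishram and Shorey \cite[Theorem 1]{ls}, and recently for $\al\le 1000$ by Das, Dutta, Laishram and Nair \cite{ddln}. In these ranges the only ones with $n\ge 3$ are $(n,\al)=(4,5),(4,23)$. Filaseta and Lam \cite{fl} proved that a fixed $\al$ has finitely many exceptional $n$. Using Faltings' theorem, Hajir and Wong \cite{hw} proved that a fixed $n\ge 5$ has finitely many exceptional $\al$; their theorem gives no bound for the number of these. We let both $n$ and $\al$ vary without any upper bound and prove

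\begin{thm}\label{count}
Let $\ep>0$. There is a number $C(\ep)$ such that, for every $n\ge 3$, the polynomial $L_n^{(\al)}(x)$ is irreducible for all integers $\al\ge 0$ with at most $C(\ep)n^{1+\ep}$ exceptions.
\end{thm}

The condition $n\ge 3$ is needed, since $L_2^{(\al)}(x)$ is reducible whenever $\al+2$ is a square. Our second result limits the way in which an exception can factor. Laishram and Shorey \cite[Theorem 2]{ls} excluded a factor of degree $k$ with $2\le k\le\frac n2$ under the hypothesis $\al\le 5k$. For $k\ge n^\ep$ we remove this hypothesis.

\begin{thm}\label{factor}
Let $0<\ep<\frac12$ and $n\ge n_0(\ep)$. Then, for every integer $\al\ge 0$, the polynomial $L_n^{(\al)}(x)$ has no factor of degree $k$ with $n^\ep\le k\le\frac n2$. Consequently it has an irreducible factor of degree greater than $n-n^\ep$.
\end{thm}

Both proofs use the following auxiliary result on the two ends of the range of $\al$.

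\begin{thm}\label{ends}
There are absolute constants $n_1$ and $c$ such that the following hold for $n\ge n_1$.
\begin{itemize}
\item[$(i)$] If $0\le\al\le e^n$, then $L_n^{(\al)}(x)$ is irreducible.
\item[$(ii)$] If $\al\ge\exp(n^c)$, then either $L_n^{(\al)}(x)$ is irreducible, or $n$ is even and $L_n^{(\al)}(x)$ is a linear polynomial times an irreducible one.
\end{itemize}
\end{thm}

By Theorem \ref{ends} $(i)$, an exceptional pair with $\al\le X$ has $n\le\max(n_1,\log X)$. Summing the bound of Theorem \ref{count} over these $n$, we obtain a counterpart of \cite[Theorem 1]{ls} with an arbitrary $X$ in place of $50$.

\begin{coro}
Let $X\ge 3$. The polynomials $L_n^{(\al)}(x)$ with $n\ge 3$ and $0\le\al\le X$ are irreducible apart from $O_\ep((\log X)^{2+\ep})$ pairs $(n,\al)$.
\end{coro}

It is natural to expect that $(4,5)$ and $(4,23)$ are the only exceptions with $n\ge 3$. We do not prove this: the factors of degree less than $n^\ep$ are counted but not excluded. We have also not computed our constants, so the explicit lists of \cite{ls, ddln} do not follow from our results.

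Theorem \ref{factor} starts from the next lemma, according to which a factor of degree $k$ makes $k$ consecutive integers nearly perfect powers. Given $k$, we write $j=d_j\ell_j$, where $d_j$ is composed of primes $\le k$ and $\ell_j$ of primes $>k$.

\begin{lemma}\label{power}
Suppose that $L_n^{(\al)}(x)$ has a factor of degree $k$ with $1\le k\le\frac n2$. Let $n-k<j\le n$, let $p$ be a prime and put $b=\ord_p(\al+j)$.

\noindent $(A)$ If $p>n$, then $\ell_j\mid b$.

\noindent $(B)$ Let $p\le n<p^b$. Let $s$ be the least distance from $j$ to a multiple of $p$ in $[1,n]$ other than $j$, with $s=\infty$ if there is none. Then there is an integer $b'\equiv b\pmod{\ell_j}$ such that
\begin{align}\label{twist}
|b'|\log p\le\frac{n\log p}{p-1}+\frac{n\log n}{s}+\log n.
\end{align}
\end{lemma}

A related observation for $n=3$ appears in \cite[Theorem 1.2]{ddln}. We combine Lemma \ref{power} with simultaneous linear forms in logarithms, as Loxton \cite{lox} did for perfect powers in short intervals. This forces $\log\al$ to exceed every fixed power of $n$, contrary to Theorem \ref{ends} $(ii)$. The latter is proved by Runge's method, in the spirit of Weil's decomposition theorem \cite{bom}. For Theorem \ref{count} we adapt the determinant method of Bombieri and Pila \cite{bp} and the approach of Corvaja and Zannier \cite{cz} to Siegel's theorem. A zero estimate, Lemma \ref{zero}, brings the exponent down to $1+\ep$.

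Section 2 contains the proof of Lemma \ref{power} and Section 3 collects preliminaries. Runge's method is carried out in Section 4. After further preparation in Section 5, Theorems \ref{ends}, \ref{factor} and \ref{count} are proved in Sections 6, 7 and 8.

\section{Proof of Lemma \ref{power}}

The following notation is kept for the rest of the paper. Put $m=n+\al$, $\Delta_i=(\al+1)\cdots(\al+i)$ and
\begin{align*}
f(x)=f(x,m)=(-1)^nn!L_n^{(\al)}(x)=\sum_{i=0}^n(-1)^{n-i}\binom ni\frac{\Delta_n}{\Delta_i}x^i\in\Z[x,m].
\end{align*}
We denote by $g\in\Z[x]$ a monic factor of $f$ of degree $k$. When a prime $p$ is given, $v$ is a fixed extension of $\ord_p$ to $\overline\Q$. By the deletion argument of Sylvester and Erd\H{o}s, a product $\Pi$ of $i$ consecutive integers in $[1,X]$ satisfies
\begin{align}\label{erdos}
v(\Pi)\le v(i!)+\frac{\log X}{\log p}\le\frac{i}{p-1}+\frac{\log X}{\log p}.
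\end{align}

For the moment let $1\le j\le n$ be arbitrary, $b=v(\al+j)$ and $p^b>n$. Then $v(\al+l)=v(l-j)$ for $1\le l\le n$, $l\ne j$. Let $\nu_i$ be the valuation of the coefficient of $x^i$ in $f$, and define $\lambda$ by
\begin{align*}
j\lambda=\nu_0-\nu_j=b+v((j-1)!)-v\left(\tbinom nj\right).
\end{align*}
We have
\begin{align*}
\nu_0-\nu_i&\le v((j-1)\cdots(j-i))&&(0<i<j),\\
\nu_j-\nu_{j+i}&=v((j+1)\cdots(j+i))-v\left(\tbinom{n-j}i\right)&&(0<i\le n-j).
\end{align*}
Put $\mu=0$ if $p>n$ and $\mu=\frac1{p-1}+\frac{\log n}{s\log p}$ if $p\le n$. The two products above are prime to $p$ when $p>n$ or $i<s$. Hence both right hand sides are at most $i\mu$, by \eqref{erdos}.

Suppose that $\lambda>\mu$. Then $\nu_i>\nu_0-i\lambda$ for $i\ne 0,j$, so the Newton polygon shows that exactly $j$ zeros of $f$ have valuation $\lambda$. If $\kappa$ of them are zeros of $g$, the Newton polygon of $g$ gives $\kappa\lambda\in\Z$. When $j>n-k$ we have $1\le\kappa\le k$, and therefore $\ell_j\mid j\lambda$. This proves $(A)$, and it proves $(B)$ with $b'=v(\binom nj)-v((j-1)!)$, since $p^{v(\binom nj)}\le n$. If $\lambda\le\mu$, then $p\le n$ and $b\le j\mu+v(\binom nj)$, so we take $b'=b$. \qed

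\medskip
We record what the argument gives for a prime $p>n$ dividing $\al+j$, where $1\le j\le n$:
\begin{align}\label{large}
j \text{ zeros of } f \text{ have valuation } b/j, \text{ the others are units, and } j\mid\kappa b.
\end{align}

\section{Preliminaries for Theorems \ref{count}--\ref{ends}}

We first quote some known results. For a positive rational number $a$, let $H(a)$ be the larger of its numerator and denominator. We write $e(x)=\exp(2\pi\sqrt{-1}\,x)$.

\begin{lemma}\label{analytic}
$(i)$ If $x$ is large and $x^{3/5}\le y\le\frac x2$, then $\pi(x)-\pi(x-y)\gg y/\log x$.

\noindent $(ii)$ Let $l\ge 2$ be an integer, $Q\ge 1$ and $F=|Y|/Q>0$. Then
\begin{align*}
\sum_{Q<q\le 2Q}e(Y/q)\ll_l Q(F/Q^l)^{1/(2^l-2)}+Q/F.
\end{align*}
\end{lemma}

Part $(i)$ follows from Huxley \cite{hux}, and $(ii)$ is van der Corput's estimate \cite[Theorem 2.9]{gk}. The next lemma is a case of Loxton \cite[Theorem 4]{lox}.

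\begin{lemma}\label{loxton}
Let $a_1,\ldots,a_N$, $N\ge 2$, be multiplicatively independent positive rational numbers, let $A_l\ge\max(4,H(a_l))$ and put $\Omega=\prod_l\log A_l$. Let $(b_{il})$ be a $t\times N$ integer matrix of rank $t$ with $|b_{il}|\le B$, $B\ge 4$. Then
\begin{align*}
\max_{1\le i\le t}\Big|\sum_lb_{il}\log a_l\Big|>\exp\left(-C_N(\Omega\log\Omega)^{1/t}\log(B\Omega)\right),
\end{align*}
where $C_N$ depends only on $N$.
\end{lemma}

We also need the quantitative Subspace Theorem of Evertse and Schlickewei \cite{es}, in the form \cite[Theorem B]{ev} with ground field $\Q$, one place and $\delta=1$. Here $\|\cdot\|$ is the maximum norm.

\begin{lemma}\label{subspace}
Let $L_0,\ldots,L_{N-1}$ be linearly independent linear forms in $N\ge2$ variables whose coefficients are algebraic numbers of degree at most $D$ and absolute height at most $H$. Let $\gamma_0,\ldots,\gamma_{N-1}$ be real numbers with maximum $1$ and sum at most $-1$. Then the solutions ${\bf x}\in\Z^N$ of
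\begin{align*}
|L_l({\bf x})|\le|\det(L_0,\ldots,L_{N-1})|^{1/N}\|{\bf x}\|^{\gamma_l}\quad(0\le l<N)
\end{align*}
with $\|{\bf x}\|\ge\max(2H,N^{2N})$ lie in $O_N(\log(2ND)\log\log(2ND))$ proper subspaces of $\Q^N$.
\end{lemma}

We turn to the zeros of $f$. The classical facts used below are in \cite[\S5.1, \S5.5 and (15.3.5)]{sz}. One of them is
\begin{align}\label{ode}
xf''+(\al+1-x)f'+nf=0.
\end{align}
By the three term recurrence, the zeros of $f$ are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $\al+2i+1$ $(0\le i<n)$ and off-diagonal entries $\sqrt{i(\al+i)}$ $(1\le i<n)$. This remains true for complex $m$. If $|m|\ge n$, then $f(0)\ne0$, so every zero $\theta$ is simple by \eqref{ode}, and Gershgorin's theorem gives
\begin{align}\label{gersh}
|\theta-m|\le 4\sqrt{n|m|}.
\end{align}
For $\al\ge 0$ the zeros are real and $0<\theta\le 5m$. Put $\delta_p=\frac1{p-1}$ for $p\le n$ and $\delta_p=0$ for $p>n$.

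\begin{lemma}\label{zeros}
Let $\theta\ne\theta'$ be zeros of $f$ and let $p$ be a prime.
\begin{itemize}
\item[$(i)$] $|1-\theta'/\theta|>\frac1{7m}$ and $v(1-\theta'/\theta)\le\delta_p$.
\item[$(ii)$] $\theta f'(\theta)$ divides $n!\Delta_n$, and $\theta f'(\theta)^2\ge n!\Delta_n$.
\item[$(iii)$] Fewer than $p$ zeros have $v(\theta)=0$, and these satisfy $v(f'(\theta))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f(\theta(1+z))=\theta f'(\theta)\sum_{r=0}^n\beta_rz^r/r!$. Then $\beta_0=0$, $\beta_1=1$ and, by \eqref{ode},
\begin{align*}
\beta_{r+2}=(\theta-\al-1-r)\beta_{r+1}-(n-r)\theta\beta_r.
\end{align*}
Thus $\beta_r\in\Z[\theta]$ and $|\beta_r|\le(7m)^{r-1}$. Also $v(r!)\le(r-1)\delta_p$ for $1\le r\le n$. If $z\ne 0$ and either $|z|\le\frac1{7m}$ or $v(z)>\delta_p$, the term $r=1$ dominates the sum, which is therefore not zero. This gives $(i)$.

Taking $z=-1$ gives the divisibility in $(ii)$. The Christoffel numbers $n!\,m!/(\theta f'(\theta)^2)$ are positive and have sum $\al!$, which gives the inequality.

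The coefficient of $x^i$ in $f$ is divisible by $p$ when $n-i\ge p$. So $f$ has fewer than $p$ non-zero roots modulo $p$, counted with multiplicity. By \eqref{ode}, such a root of multiplicity $r\ge 2$ would give $p\mid r(r-1)$, which is impossible as $r<p$. Hence $(iii)$.
\end{proof}

Put $\chi_\theta=1-\frac kn$ if $g(\theta)=0$ and $\chi_\theta=-\frac kn$ for the other zeros of $f$. Then $\sum\chi_\theta=0$ and $\sum\chi_\theta^2\le k$. Define
\begin{align*}
V_p=\int_0^\infty\Big(\sum_{v(\theta)>\lambda}\chi_\theta\Big)^2d\lambda=\sum_{\theta,\theta'}\chi_\theta\chi_{\theta'}\min(v(\theta),v(\theta')).
\end{align*}

\begin{lemma}\label{variance}
For $n\ge2$ we have $\sum_pV_p\log p\ll k\log m$.
\end{lemma}

\begin{proof}
Let $R=\prod_{\theta\ne\theta'}|\theta-\theta'|^{\chi_\theta\chi_{\theta'}}\prod_\theta\theta^{\chi_\theta^2}$, the first product being over ordered pairs. The Galois group preserves $\chi$, so $R^{n^2}$ is rational and $\log R=\sum_p\ord_p(R)\log p$. We have
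\begin{align*}
v(\theta-\theta')=\min(v(\theta),v(\theta'))+\max(0,v(1-\theta'/\theta)).
\end{align*}
For $\lambda\ge 0$ the condition $v(1-\theta'/\theta)>\lambda$ defines an equivalence relation on the zeros. The sum of $\chi_\theta\chi_{\theta'}$ over all equivalent pairs is a sum of squares, so the sum over equivalent pairs with $\theta\ne\theta'$ is at least $-k$. Integrating over $0\le\lambda\le\delta_p$ and using Lemma \ref{zeros} $(i)$, we get $\ord_p(R)\ge V_p-k\delta_p$.

By the same lemma the discs $|z-\theta|\le\theta/(14m)$ are disjoint. Spread the mass $\chi_\theta$ uniformly on the boundary of the disc about $\theta$. The resulting signed measure $\sigma$ has total mass zero, so by \cite[Lemma I.1.8]{st}
\begin{align*}
0\ge\iint\log|z-z'|\,d\sigma(z)\,d\sigma(z')=\log R-\log(14m)\sum\chi_\theta^2.
\end{align*}
Since $\sum_p\delta_p\log p\ll\log n$, the assertion follows.
\end{proof}

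\section{An upper bound for $m$ when $f$ is reducible}

The polynomial $f(x,m)$ is the coefficient of $t^n/n!$ in $e^{xt}(1-t)^m$. Hence $G(w,\tau)=\tau^nf(\tau^{-2}+w\tau^{-1},\tau^{-2})$ is the coefficient of $t^n/n!$ in
\begin{align*}
\exp\Big(wt-\frac{t^2}2-\frac{\tau t^3}3-\frac{\tau^2t^4}4-\cdots\Big).
\end{align*}
So $G\in\Z[w,\tau]$ is monic in $w$, $G(-w,-\tau)=(-1)^nG(w,\tau)$, and $G(w,0)$ is the Hermite polynomial $\He_n(w)$. Let $h_1<\cdots<h_n$ be the zeros of $\He_n$. Put $i'=n+1-i$, so that $h_{i'}=-h_i$, and put $\rho=1/(4\sqrt n)$.

For $|\tau|<n^{-1/2}$ the zeros of $G$ are simple. They are therefore holomorphic functions $w_i(\tau)$ with $w_i(0)=h_i$. Let $\xi_i(\tau)=\tau w_i(\tau)$. By \eqref{gersh} and the symmetry of $G$,
\begin{align}\label{xi}
|\xi_i(\tau)|\le 1\ \text{ for } |\tau|\le\rho,\qquad \xi_{i'}(\tau)=\xi_i(-\tau).
\end{align}
The zeros of $f$ are $\theta_i(m)=m(1+\xi_i(m^{-1/2}))$.

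By the formal implicit function theorem, the coefficient of $\tau^r$ in $w_i$, for $r\ge 1$, is $Q_r(h_i)/\He_n'(h_i)^{2r-1}$ with $Q_r\in\Z[h]$ independent of $i$. So an automorphism of $\overline\Q$, acting on coefficients, permutes the $\xi_i$ as it permutes the $h_i$. This permutation commutes with $i\mapsto i'$. Let $\mathfrak d=\prod_i|\He_n'(h_i)|$, a positive integer not exceeding $(8\sqrt n)^{n^2}$. From Cauchy's inequality we obtain

\begin{lemma}\label{coef}
Let $\beta$ be the coefficient of $\tau^r$ in a monomial in $\tau,\xi_1,\ldots,\xi_n$. Then $\mathfrak d^{2r}\beta$ is an algebraic integer whose conjugates have modulus at most $(\mathfrak d^2/\rho)^r$.
\end{lemma}

\begin{lemma}\label{runge}
There is an absolute constant $c$ with the following property. If $n\ge 8$, $m\ge\exp(n^c)$ and $f$ has a factor of degree $s$ with $4\le s<n$, then $n$ is even and $s=n-1$.
\end{lemma}

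\begin{proof}
Let $\theta_i(m)$, $i\in S$, be the zeros of the factor. Let $X$ be the set of quadruples $\iota=(\iota_1,\ldots,\iota_4)$ of distinct indices, $N=|X|$, and let $Z$ consist of the quadruples with entries in $S$. Let $Y\subseteq X$ be stable under all permutations of the indices that commute with $i\mapsto i'$. We claim that
\begin{align}\label{equi}
\frac{|Z\cap Y|}{|Z|}=\frac{|Y|}N.
\end{align}
Suppose not. After replacing $Y$ by its complement if necessary, we have $N|Z\cap Y|\ge|Y||Z|+1$. Let $D=5nN^2$ and let $T$ be the largest integer less than $2ND/|Y|$. Then
\begin{align}\label{gain}
\frac T2|Z\cap Y|\ge|Z|D+\frac DN-\frac N2\ge|Z|(D+4n)+1.
\end{align}
Consider
\begin{align*}
\Phi_\iota(\tau)=\sum y_{a,{\bf b}}\,\tau^{2a}\xi_{\iota_1}^{b_1}\cdots\xi_{\iota_4}^{b_4}\qquad(0\le a<D,\ 0\le b_l\le n-l)
\end{align*}
with $ND$ unknowns $y_{a,{\bf b}}$ independent of $\iota$. We require the coefficient of $\tau^r$ in $\Phi_\iota$ to vanish for $r<T$ and $\iota\in Y$. The involution $\iota\mapsto\iota'$ has no fixed point in $Y$, and $\Phi_{\iota'}(\tau)=\Phi_\iota(-\tau)$. So this system has rank at most $|Y|T/2<ND$.

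Multiply the equation indexed by $(r,\iota)$ by $\mathfrak d^{2r}h_{\iota_1}^{e_1}\cdots h_{\iota_4}^{e_4}$, where $0\le e_l<n$, and sum over $\iota\in Y$. By Lagrange interpolation the resulting system is equivalent to the original one. By Lemma \ref{coef} and the stability of $Y$, its coefficients are rational integers of size $\exp(n^{O(1)})$. Cramer's rule gives a non-zero integer solution of size $\exp(n^{O(1)})$, which we fix.

Now $\Psi_\iota=m^{D+4n}\Phi_\iota(m^{-1/2})$ is a polynomial in $m,\theta_{\iota_1},\ldots,\theta_{\iota_4}$ with integer coefficients independent of $\iota$. Regard $m$ for a moment as a variable. The Galois group of $f$ over $\Q(m)$ is $S_n$, because $L_n^{(0)}$ has group $S_n$ by Schur \cite{schur}. Hence the monomials occurring in $\Phi_\iota$ are linearly independent, and $\prod_{\iota\in X}\Psi_\iota$ is a non-zero element of $\Z[m]$. By \eqref{xi} it is at most $\exp(n^{O(1)})$ in modulus on $|m|=16n$, and the same bound holds for its coefficients. If $c$ is large, it therefore has no integer zero $m\ge\exp(n^c)$.

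So for the given $m$ the product $\prod_{\iota\in Z}\Psi_\iota$ is a non-zero rational integer. On the other hand, Schwarz's lemma gives $|\Phi_\iota(m^{-1/2})|\le\exp(n^{O(1)})m^{-T/2}$ for $\iota\in Y$. By \eqref{xi} and \eqref{gain}, the product is at most $\exp(n^{O(1)})/m$ in modulus, which is less than $1$ if $c$ is large. This proves \eqref{equi}.

If $n$ is odd, take $Y=\{\iota:\iota_1=\iota_1'\}$. The left side of \eqref{equi} is $0$ or $\frac1s$ and the right side is $\frac1n$, a contradiction. Let $n$ be even and let $\sigma$ be the number of $i\in S$ with $i'\in S$. The sets $\{\iota:\iota_2=\iota_1'\}$ and $\{\iota:\iota_2=\iota_1',\ \iota_4=\iota_3'\}$ give
\begin{align*}
\sigma(n-1)=s(s-1),\qquad(\sigma-2)(n-3)=(s-2)(s-3).
\end{align*}
Subtraction yields $\sigma=2s-n$, and the first equation becomes $(n-s)(n-s-1)=0$.
\end{proof}

\section{Prelude to the proofs of Theorems \ref{count} and \ref{factor}}

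The first lemma shows that many of the exponents $\ell_j$ exceed $n/k$ by a power of $k$. Its implied constants depend on $\ep$.

\begin{lemma}\label{rough}
Let $0<\ep<\frac12$ and $n^\ep\le k\le\frac n2$. Let $\omega$ be the number of primes dividing $\prod_{n-2k<u\le n}u$. There is $\delta=\delta(\ep)\in(0,1)$ such that, for large $n$, at least $\delta\omega$ integers $j\in(n-k,n]$ satisfy $d_j\le k^{1-\delta}$.
\end{lemma}

\begin{proof}
\noindent{\bf Case I:} Let $k>n^{3/4}$. For $d\le n/(2k)$ we have $k/d\ge(n/d)^{2/3}$. By Lemma \ref{analytic} $(i)$, the interval $((n-k)/d,n/d]$ contains $\gg k/(d\log n)$ primes $\ell$, and all of them exceed $k$. The integers $j=d\ell$ are distinct and have $d_j=d\le k^{1/3}$. Their number is
\begin{align*}
\gg\frac k{\log n}\sum_{d\le n/(2k)}\frac1d.
\end{align*}
A prime greater than $2k$ counted by $\omega$ lies in $((n-2k)/d,n/d]$ for some $d\le n/(2k)$. So the displayed quantity is $\gg\omega$ by the Brun--Titchmarsh inequality.

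\noindent{\bf Case II:} Let $k\le n^{3/4}$. Here $\omega\le\pi(k)+2k/\ep\ll k$. We first show that there is $\sigma=\sigma(\ep)>0$ such that
\begin{align}\label{bilinear}
\sum_{Q<q\le 2Q}\ \sum_{R<r\le 2R}a_qb_r\,e\Big(\frac X{qr}\Big)\ll QRk^{-\sigma}
\end{align}
whenever $|a_q|,|b_r|\le 1$, $k^{1/2}\le Q,R\le k^{0.51}$ and $\frac n2\le|X|\le n^2$. By Cauchy's inequality, the square of the modulus of the sum is
\begin{align*}
\ll Q\sum_{r,r'}\Big|\sum_{Q<q\le 2Q}e(Y/q)\Big|,\qquad Y=X\Big(\frac1r-\frac1{r'}\Big).
\end{align*}
The pairs with $|r-r'|\le Rk^{-1/10}$ contribute $\ll Q^2R^2k^{-1/10}$. For the others, $k^{1/5}\ll|Y|/Q\le Q^{4/\ep}$. Lemma \ref{analytic} $(ii)$ with $l\ge 1+4/\ep$ now gives \eqref{bilinear}.

Let $\eta=\min(\frac\sigma{10},\frac1{200})$ and let $q,r$ run through the primes in $(k^{1/2+\eta},k^{1/2+2\eta}]$. Fix a non-zero smooth function $\phi$ supported in $(0,1)$ with $0\le\phi\le 1$. By Poisson summation,
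\begin{align*}
\sum_{q,r}\sum_{qr\mid j}\phi\Big(\frac{n-j}k\Big)=\sum_{q,r}\frac k{qr}\sum_{\nu\in\Z}\int_0^1\phi(y)\,e\Big(\frac{\nu(n-ky)}{qr}\Big)dy.
\end{align*}
The terms with $\nu=0$ contribute $\gg k$ by Mertens' theorem. Those with $|\nu|>k^{5\eta}$ contribute $O(1)$ by repeated integration by parts. The rest contribute $\ll k^{1+5\eta-\sigma}\log^2k=o(k)$ by \eqref{bilinear}. Each $j$ is counted at most $(2/\ep)^2$ times. Hence there is $\beta=\beta(\ep)\in(0,1]$ such that at least $\beta k$ integers $j\in(n-k,n]$ have $d_j\ge k^{1+2\eta}$.

By \eqref{erdos},
\begin{align*}
\sum_{n-k<j\le n}\log d_j\le\log k!+\pi(k)\log n\le k\log k+O(k).
\end{align*}
Put $\delta=\beta\eta/2$. If fewer than $\delta k$ of the $j$ had $d_j\le k^{1-\delta}$, this sum would be at least $((1-\delta)^2+2\beta\eta)k\log k\ge(1+\beta\eta)k\log k$, a contradiction. As $\omega\ll k$, the assertion follows on decreasing $\delta$.
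\end{proof}

For Theorem \ref{count} we need the shape of the Taylor coefficients of $w_i$. The substitution used below resembles the transport maps of random matrix theory \cite{bfg}.

\begin{lemma}\label{shape}
There is a series $W(h)=h+\sum_{r\ge 1}P_r(h)\tau^r$, with $P_r\in\Q[h]$ of degree at most $r+1$, such that $w_i=W(h_i)$ for all $i$. Let $u_{r+1}$ be the coefficient of $h^{r+1}$ in $P_r$, and let $u_1=1$. Then $U(z)=\sum_{r\ge1}u_rz^r$ satisfies
\begin{align}\label{U}
UU'=z(1+U),\quad\text{that is,}\quad U-\log(1+U)=\frac{z^2}2.
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{ode} becomes $(1+\tau w)G''-(w+(n-1)\tau)G'+nG=0$. This gives the Stieltjes relations
\begin{align}\label{stieltjes}
\sum_{l\ne i}\frac2{w_i-w_l}=\frac{w_i+(n-1)\tau}{1+\tau w_i}\qquad(1\le i\le n).
\end{align}
These relations determine the power series $w_i$ with constant terms $h_i$. Indeed, for any solution, the differential operator sends $\prod(w-w_i)$ to a polynomial of degree less than $n$ with $n$ zeros, hence to $0$; and the differential equation has only one monic solution of degree $n$.

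Give the variables $h,y$ weight $1$ and give $\tau$ weight $-1$. The condition on the degrees says that all terms of $W$ have weight at most $1$. For such a $W$, put
\begin{align*}
K(h,y)=\frac{h-y}{W(h)-W(y)},\qquad K_1(h,y)=\frac{K(h,y)-K(h,h)}{h-y}.
\end{align*}
These lie in $\Q[h,y][[\tau]]$, and their terms have weight at most $0$ and $-1$, respectively. Since $\sum_{l\ne i}2/(h_i-h_l)=h_i$, the series $W(h_i)$ satisfy \eqref{stieltjes} as soon as
\begin{align}\label{W}
\frac h{W'(h)}+2\sum_{l=1}^nK_1(h,h_l)-2K_1(h,h)=\frac{W(h)+(n-1)\tau}{1+\tau W(h)}.
\end{align}
Comparing coefficients of $\tau^r$ gives an equation $P_r+hP_r'+\mathcal AP_r=R_r$. Here $\mathcal A$ is a linear operator on $\Q[h]$ that lowers degrees, and $R_r$ is a polynomial of degree at most $r+1$ determined by $P_1,\ldots,P_{r-1}$. The operator on the left is triangular with diagonal entries $1,2,3,\ldots$, so we can solve successively for the $P_r$. The part of $W$ of weight $1$ is $U(h\tau)/\tau$, and the terms of weight $1$ in \eqref{W} give \eqref{U}.
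\end{proof}

For an integer $d\ge 2$, put $N=d^2$ and define the vector with $N$ entries
\begin{align*}
\phi_i(\tau)=\big(\tau^{2a}\xi_i(\tau)^b\big)_{0\le a,b<d}.
\end{align*}
The entries of $m^{2d}\phi_i(m^{-1/2})$ are $m^{2d-a-b}(\theta_i(m)-m)^b$.

\begin{lemma}\label{zero}
There is an absolute constant $c_1>0$ such that, for large $n$ and $2\le d\le n^{c_1}$, there are numbers $T_1,\ldots,T_n$ with $\sum T_i\ll nd^5$ and the following property. A proper subspace of $\mathbb C^N$ contains $\phi_i(m^{-1/2})$ for at most $T_i$ integers $m\ge e^n$.
\end{lemma}

\begin{proof}
The polynomial $f(x,m)$ has total degree $n$, and it is irreducible over $\mathbb C$ by Eisenstein's criterion at $m$. A linear relation on $\phi_i(m^{-1/2})$ puts $(\theta_i(m),m)$ on a curve of degree at most $2d<n$. By B\'ezout's theorem we may always take $T_i=2dn$. It suffices to show that we may take $T_i=2N$ for all but $2N^2$ indices $i$.

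Consider the $N$ series $z^{2a}U(z)^b$ with $0\le a,b<d$. Put $1+U=e^y$. Then $y=z+\cdots$ and $z^2=2(e^y-1-y)$. A non-trivial linear combination of these series is a non-zero function $\sum_{l=0}^{2d-2}p_l(y)e^{ly}$ with polynomials $p_l$ of degree less than $d$. It satisfies a linear differential equation with constant coefficients of order less than $2N$, so it vanishes at $0$ to order less than $2N$. Thus the matrix of the first $2N$ coefficients of these series has an $N\times N$ minor $\mu\ne 0$. By \eqref{U},
\begin{align*}
(r+1)u_r=u_{r-1}-\sum_{l=2}^{r-1}lu_lu_{r+1-l}\qquad(r\ge 2).
\end{align*}
By induction, $((2N)!)^{2r-3}u_r\in\Z$ for $2\le r<2N$. Hence $|\mu|\ge((2N)!)^{-4N^2}$.

Let $\mathcal D(h)$ be the corresponding minor for the series $\tau^{2a}(\tau W(h))^b$. By Lemma \ref{shape}, the coefficient of $\tau^r$ in this series is a polynomial in $h$ of degree at most $r-2a$, and its coefficient of $h^{r-2a}$ is the coefficient of $z^r$ in $z^{2a}U^b$. So $\mathcal D$ has leading coefficient $\mu$ and degree at most $2N^2$.

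By Sturm's comparison theorem, the $h_i$ are at least $\pi/\sqrt{n+1/2}\ge 2/\sqrt n$ apart. So, apart from at most $2N^2$ indices, $h_i$ is at distance at least $n^{-1/2}$ from all zeros of $\mathcal D$, and then $|\mathcal D(h_i)|\ge|\mu|n^{-N^2}$. Fix such an $i$.

Let $F(\tau)$ be a linear combination of the entries of $\phi_i$ whose largest coefficient has modulus $1$. The entries of the determinant $\mathcal D(h_i)$ are at most $\rho^{-2N}$ in modulus. By Cramer's rule, one of the first $2N$ Taylor coefficients of $F$ has modulus at least $n^{-d^{O(1)}}$.

Suppose that $F$ has $2N$ distinct zeros $\tau_s$ with $|\tau_s|\le e^{-n/2}$. Then $F=F_1\prod(\tau-\tau_s)$, where $|F_1|\le N(2/\rho)^{2N}$ for $|\tau|\le\rho$. So each of the first $2N$ Taylor coefficients of $F$ is at most $e^{-n/2}n^{O(N)}$ in modulus. This is a contradiction if $c_1$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{ends}}

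Part $(ii)$ follows from Lemma \ref{runge}, since a reducible polynomial of degree at least $7$ has a proper factor of degree at least $4$. For $(i)$, let $n$ be large and $\al\le e^n$, and suppose that $g$ has degree $k$ with $1\le k\le\frac n2$. We note that $|g(0)|\le(5m)^k$. We first prove
\begin{align}\label{smallk}
k\ll\log n\quad\text{and}\quad k\log m=o(n\log n).
\end{align}

\noindent{\bf Case I:} Let $m\le n^{3/2}$. Suppose that $k\ge m^{3/5}$. By Lemma \ref{analytic} $(i)$ there is a prime $p=\al+j$ with $n-k<j\le n$. As $2p>m$, we have $p^2\nmid f(0)$, while $x^j$ divides $f$ modulo $p$. So one of $g$ and $f/g$ has degree at least $j>n-k$, which is false. Hence $k<n^{9/10}$ and $\log|g(0)|=o(n)$.

Let $p\le\frac n2$ and $p\nmid g(0)$. By Lemma \ref{zeros} $(iii)$, more than $\frac n2$ zeros of $f$ have positive valuation. These valuations are at least $\frac1n$, and none of these zeros is a zero of $g$. So $V_p\ge k^2/(4n)$. The sum of $\log p$ over these primes is $\gg n$. Lemma \ref{variance} gives $k\ll\log m$, and \eqref{smallk} follows.

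\noindent{\bf Case II:} Let $m>n^{3/2}$. Let $p>n$ and $b=\ord_p(\al+j)\ge 1$, where $1\le j\le n$. By \eqref{large},
\begin{align*}
V_p=bj\Big(\frac\kappa j-\frac kn\Big)^2,
\end{align*}
and the denominator of $\kappa/j$ divides $\gcd(b,j)$. Put $E=\log^2n$. At most one fraction with denominator at most $E$ is at distance less than $1/(2E^2)$ from $k/n$. If there is one and it is not $0$, let $q$ be a prime factor of its denominator. Otherwise let $q=2$. Then
\begin{align}\label{gamma}
\Big|\frac\kappa j-\frac kn\Big|\ge\gamma:=\min\Big(\frac kn,\frac1{2E^2}\Big)\quad\text{if } q\nmid j \text{ and } \gcd(b,j)\le E.
\end{align}
Let $B_j$ be the part of $\al+j$ composed of primes greater than $n$. We choose a set $J$ of integers in $(\frac n2,n]$ such that \eqref{gamma} applies to all $j\in J$ and $p\mid B_j$, and
\begin{align}\label{mass}
\sum_{j\in J}\log B_j\gg\frac{n\log\log n}{\log n}\log m.
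\end{align}

If $\log m\le\log^3n$, then $b\le E$, and we let $J$ consist of all $j\in(\frac n2,n]$ with $q\nmid j$. A prime power $p^a$ divides $|J|/p^a+O(1)$ of the numbers $\al+j$, $j\in J$, if $p\ne q$, and at most $n/q^a+1$ of them if $p=q$. Hence
\begin{align*}
\sum_{j\in J}\log B_j\ge|J|(\log\al-\log n)-O(n+\pi(n)\log m)\gg n\log m.
\end{align*}

If $\log m>\log^3n$, let $J$ consist of the $j=j_1\ell\in(\frac n2,n]$ with $\ell$ prime, $j_1\le\frac14\log n$ and $q\nmid j_1$. Then $\ell>2n/\log n\ge\max(b,q)$, so $q\nmid j$ and $\gcd(b,j)\le j_1\le E$. The prime number theorem gives $|J|\gg n\log\log n/\log n$. By \eqref{erdos}, the primes up to $n$ contribute at most $\log n!+\pi(n)\log m\ll n\log m/\log n$ to $\log\Delta_n$. So \eqref{mass} holds again.

Lemma \ref{variance}, \eqref{gamma} and \eqref{mass} give $\gamma^2n^2\log\log n\ll k\log n$. Since $k\le n$, this forces $\gamma=k/n$, and then $k\ll\log n/\log\log n$. As $\log m\le 2n$, we obtain \eqref{smallk}.

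\medskip
Let $\mathcal P$ be the set of primes dividing $g(0)$. By \eqref{smallk} we have $\log|g(0)|\ll\log^2m$, and
\begin{align*}
|\mathcal P|\le\pi(n)+\frac{k\log 5m}{\log n}=o(n),\qquad\sum_{p\in\mathcal P}\frac{\log p}{p-1}\ll\log\log m.
\end{align*}
By Lemma \ref{zeros}, the positive integer $\Gamma=\prod_{g(\theta)=0}|\theta f'(\theta)|$ divides $(n!\Delta_n)^k$ and is composed of primes in $\mathcal P$. So \eqref{erdos} gives
\begin{align*}
\log\Gamma\le k\sum_{p\in\mathcal P}\Big(\frac{2n\log p}{p-1}+\log m\Big)=o(kn\log m).
\end{align*}
But Lemma \ref{zeros} $(ii)$ gives $\Gamma^2\ge\Delta_n^k\ge(m/e)^{kn}$. This is a contradiction. \qed

\section{Proof of Theorem \ref{factor}}

Suppose that $f$ has a factor of degree $k$ with $n^\ep\le k\le\frac n2$. Let $\delta$ and $\omega$ be as in Lemma \ref{rough}, and fix an integer $t>\max(1,2c/(\ep\delta))$. Implied constants in this section depend only on $\ep$, and $n$ is large. By Theorem \ref{ends},
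\begin{align}\label{range}
n\le\log\al<\log m\le 2n^c.
\end{align}

Call a prime \emph{special} if it is one of the $\omega$ primes dividing $\prod_{n-2k<u\le n}u$. For $n-k<j\le n$, let $S_j$ be the set of special primes $p$ with $p^b>n$, where $b=\ord_p(\al+j)$. For a given prime, $p^b>n$ holds for at most one $j$. In particular $\sum_j|S_j|\le\omega$.

For $p\notin S_j$ we choose $b'\equiv b\pmod{\ell_j}$ as follows. We take $b'=0$ if $p>n$, as Lemma \ref{power} $(A)$ allows, and $b'=b$ if $p^b\le n$. If $p\le n<p^b$, we take $b'$ from Lemma \ref{power} $(B)$. With $a_j=\prod_{p\notin S_j}p^{b'}$, we obtain
\begin{align}\label{decomp}
\al+j=a_jz_j^{\ell_j}\prod_{p\in S_j}p^{\ord_p(\al+j)},
\end{align}
where $z_j$ is a positive rational number.

We estimate $\sum_j\log H(a_j)$. The pairs $(j,p)$ with $p^b\le n$ contribute at most $\sum_{p^a\le n}(k/p^a+1)\log p\ll n\log n$. Any other contributing prime $p\le n$ occurs for only one $j$ and is not special. Its largest multiple $u\le n$ therefore satisfies $u\le n-2k$, and in \eqref{twist} we have $s=j-u\ge(n-u)/2$. Each $u$ has $O(\log n)$ prime factors, so the sum of $1/s$ over these primes is $O(\log^2n)$. Thus \eqref{twist} gives
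\begin{align*}
\sum_{n-k<j\le n}\log H(a_j)\ll n\log^3n.
\end{align*}

We have $\omega\ge\pi(2k)\gg k/\log n$. Hence at least half of the integers $j$ given by Lemma \ref{rough} satisfy both $|S_j|\le 4/\delta$ and $\log H(a_j)\ll n(\log n)^4/k$. Choose $t+1$ of them, say $j_0,\ldots,j_t$, and put $L=n/(2k^{1-\delta})$. For these $j$ we have $\ell_j\ge L$ and, by \eqref{range} and \eqref{decomp},
\begin{align}\label{heights}
\log H(a_j)\le Lk^{-\delta/2},\qquad\log H(z_j)\le\frac{2\log m}L,\qquad\log p\le\log n\ \ (p\in S_j).
\end{align}
All three upper bounds exceed $\log 4$.

The numbers $\al+j_0,\ldots,\al+j_t$ are multiplicatively independent. Indeed, if $\al+j_\nu$ divided the product of the others, it would divide $\prod_{\mu\ne\nu}(j_\mu-j_\nu)$, although $n^t<\al$. So some prime divides $\al+j_\nu$ to a higher power than it divides the product of the others. Applying this to the number whose exponent is largest in modulus rules out a non-trivial relation. Consequently the numbers
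\begin{align*}
\Lambda_\nu=\log(\al+j_\nu)-\log(\al+j_0)\qquad(1\le\nu\le t)
\end{align*}
are linearly independent over $\Q$. They satisfy $|\Lambda_\nu|\le n/\al$.

Consider the $O(1)$ numbers $a_j$, $z_j$ and $p\in S_j$ with $j\in\{j_0,\ldots,j_t\}$, and choose a maximal multiplicatively independent subset. All valuations of these numbers are at most $n^{O(1)}$ in modulus, and so are the exponents in \eqref{decomp}. Apply Cramer's rule to the vectors of valuations. It gives a positive integer $A\le n^{O(1)}$ such that each $A\Lambda_\nu$ is a linear form in the logarithms of the chosen numbers, with integer coefficients of size $n^{O(1)}$. The matrix of these coefficients has rank $t$, and $|A\Lambda_\nu|\le m^{-1/2}$.

We apply Lemma \ref{loxton} with the bounds \eqref{heights}. They give
\begin{align*}
\Omega\le(\log n)^{O(1)}\big(k^{-\delta/2}\log m\big)^{t+1},
\end{align*}
and therefore
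\begin{align*}
\log m\le(\log n)^{O(1)}k^{-\delta/2}(\log m)^{1+1/t}.
\end{align*}
By \eqref{range} this implies $n^{\ep\delta/2}\le(\log n)^{O(1)}n^{c/t}$, contrary to the choice of $t$.

Thus every irreducible factor of $f$ has degree less than $n^\ep$ or greater than $n-n^\ep$. If all were of the first kind, a product of some of them would have degree in $[n^\ep,2n^\ep]$, which we have just excluded. \qed

\section{Proof of Theorem \ref{count}}

We first check that each $n\ge 3$ has finitely many exceptions. For $n\ge 5$ this is \cite[Theorem 1]{hw}. For $n=3$ we have $f(m+u)=u^3-m(3u+2)$. An integer zero gives $(3u+2)\mid 8$ and then $m\le 2$, so there is no exception. For $n=4$ we have
\begin{align*}
f(m+u)=u^4-6mu^2-8mu+3m^2-6m.
\end{align*}
An integer zero $u$ makes $(3u^2+4u+3)^2-3u^4$ a square. A factor $u^2+au+b$ has $a\ne 0$ and $(24a^2-64)m^2+(24a^2-12a^4)m+a^6=0$, which makes $3a^4-20a^2+36$ a square. Both quartics have simple zeros. By Siegel's theorem there are finitely many such $u$ and $a$, and hence finitely many $m$.

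We may therefore assume that $\ep$ is small and $n$ is large in terms of $\ep$. It suffices to show that $f$ is reducible for $O(n^{1+11\ep})$ integers $m\ge n$. All of these exceed $e^n$, by Theorem \ref{ends} $(i)$. Let $c_2\ge c+1$ be a sufficiently large absolute constant.

\medskip
\noindent{\bf Case I:} Let $e^n<m\le\exp(n^{c_2})$. This range is covered by $O(\log n)$ intervals $[M,M^2]$ with $M\ge e^n$. Put $K=\lceil n^\ep\rceil$, $d=80K^2$ and $N=d^2$, and let $T_i$ be given by Lemma \ref{zero}. If $f$ is reducible, then some $\theta_i(m)$ has degree at most $K$, by Theorem \ref{factor}. We claim that, for a given $i$, this happens for at most $T_i$ integers $m\in[M,M^2]$.

Otherwise the corresponding vectors $\phi_i(m^{-1/2})$ span $\mathbb C^N$. Choose $m_1,\ldots,m_N$ among these integers so that the determinant $\Theta$ with rows $m_s^{2d}\phi_i(m_s^{-1/2})$ is not zero. It is an algebraic integer. Let $\sigma$ run through the Galois group of the splitting field of $\prod_sf(x,m_s)$. Then $\sigma\Theta$ is obtained by replacing $i$ in row $s$ by some index $i_s$. Let $\nu=\nu(\sigma)$ be the number of $s$ with $i_s=i$. Each $\theta_i(m_s)$ is fixed by a proportion at least $1/K$ of the $\sigma$, so the mean of $\nu$ is at least $N/K$. By convexity, the mean of $\nu(\nu-1)$ is at least $N^2/(2K^2)=40dN$.

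Remove the factors $m_s^{2d}$ from the rows of $\sigma\Theta$, and replace $m_s^{-1/2}$ by $\zeta m_s^{-1/2}$ in the $\nu$ rows with $i_s=i$. As $M^{1/4}\le\rho\sqrt M$, the resulting function of $\zeta$ is holomorphic for $|\zeta|\le M^{1/4}$, and it is bounded there by $N!$ in view of \eqref{xi}. When these $\nu$ rows are expanded in powers of $\zeta$, only the terms using distinct powers survive. So the function vanishes at $0$ to order at least $\nu(\nu-1)/2$. Schwarz's lemma gives
\begin{align*}
|\sigma\Theta|\le N!\,M^{4dN-\nu(\nu-1)/8}.
\end{align*}
The geometric mean of the $|\sigma\Theta|$ is thus at most $N!\,M^{-dN}<1$, which is impossible. This proves the claim. The number of exceptions in Case I is therefore $\ll nd^5\log n\ll n^{1+11\ep}$.

\medskip
\noindent{\bf Case II:} Let $m>\exp(n^{c_2})$. If $f$ is reducible, then some $\theta_i(m)$ is an integer, by Theorem \ref{ends} $(ii)$. Fix $i$, and now take $d=10$ and $N=100$. Then ${\bf x}=m^{20}\phi_i(m^{-1/2})$ lies in $\Z^N$, and $\|{\bf x}\|=m^{20}$.

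The linear forms $L$ for which $L(\phi_i(\tau))$ vanishes at $0$ to order at least $l$ make up a space of dimension at least $N-l$. By Lemma \ref{coef} and Cramer's rule, this space has a basis of forms whose coefficients are algebraic integers of $\Q(h_i)$ with all conjugates of size $\exp(n^{O(1)})$. Choosing from these bases for $l=N-1,\ldots,0$ in turn, we obtain linearly independent forms $L_l$ such that $L_l(\phi_i)$ vanishes to order at least $l$.

The determinant of these forms is a non-zero algebraic integer of degree at most $n$, so its modulus is at least $\exp(-n^{O(1)})$. After multiplying $L_1$ by an integer of size $\exp(n^{O(1)})$, we may assume that $|\det(L_0,\ldots,L_{N-1})|^{1/N}$ exceeds both $1$ and the sum of the moduli of the coefficients of $L_0$. For $l\ge 1$, Schwarz's lemma gives
\begin{align*}
|L_l({\bf x})|\le\exp(n^{O(1)})\,m^{20-l/2}\le\|{\bf x}\|^{\gamma_l},\qquad\gamma_l=1-\frac l{40}+\frac1{80},
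\end{align*}
since $c_2$ is large. With $\gamma_0=1$ we have $\sum\gamma_l=100-\frac{4950}{40}+\frac{99}{80}<-1$.

So Lemma \ref{subspace} applies with $D=n$ and $H=\exp(n^{O(1)})$. The vectors ${\bf x}$ lie in $O(\log n\log\log n)$ proper subspaces. By Lemma \ref{zero}, each subspace accounts for at most $T_i$ values of $m$, where now $\sum T_i\ll n$. Hence Case II has $O(n\log n\log\log n)$ exceptions, and the theorem follows. \qed

\end{document}
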